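\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Equilibrium measures for the H\'enon map]
{A short proof of the existence of equilibrium measures\\ for the H\'enon map at the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Senti and Takahasi on the existence of equilibrium measures for the potential $-t\log J^u$ of a strongly dissipative H\'enon map at its first bifurcation parameter. Once two pieces of a stable manifold are straightened, the metric $dx/\sqrt{1-x^2}$ is expanded along unstable curves at every iterate. This turns $\log J^u$ into a lower semi-continuous function on the full shift, and no binding argument or distortion estimate is needed.
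\end{abstract}

\maketitle

\section{Introduction}

A basic question about a horseshoe is how much of its ergodic theory survives at the moment when hyperbolicity is lost. The standard test case is the H\'enon family
\begin{equation}\label{henon}
f_a\colon(x,y)\mapsto(1-ax^2+\sqrt b\,y,\ \pm\sqrt b\,x),\qquad 0<b\ll1.
\end{equation}
Its non-wandering set is compact, and is a horseshoe for large $a$ \cite{DN}. As $a$ decreases the horseshoe persists down to the \emph{first bifurcation parameter} $a^*=a^*(b)$, where a tangency appears inside it \cite{BS04,BS06,CLR}. We use only two properties of this parameter:
\begin{itemize}
\item[(H1)] $a^*\to2$ as $b\to0$;
\item[(H2)] for every $a>a^*$ the non-wandering set of $f_a$ is uniformly hyperbolic.
\end{itemize}
From (H2) we need only that the fixed saddle $Q$ near $(-1,0)$ has no homoclinic tangency for $a>a^*$.

Let $f=f_{a^*}$, let $\Omega$ be its non-wandering set, and let $\mathcal M(f)$ be the compact space of its invariant Borel probability measures. The \emph{unstable direction} at $z$ is the line $E^u(z)$ such that
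\[
\limsup_{n\to\infty}\frac1n\log\|Df^{-n}|E^u(z)\|<0.
\]
There is at most one such line, because $|\det Df|=b<1$. We shall see that it exists almost everywhere for every $\mu\in\mathcal M(f)$. Put $J^u(z)=\|Df|E^u(z)\|$ and $\varphi_t=-t\log J^u$. With $h$ denoting entropy, define
\[
\lambda^u(\mu)=\int\log J^u\,d\mu,\qquad
F_{\varphi_t}(\mu)=h(\mu)-t\lambda^u(\mu),\qquad
P(t)=\sup_{\mu\in\mathcal M(f)}F_{\varphi_t}(\mu).
\]
A measure attaining the supremum is an \emph{equilibrium measure} for $\varphi_t$. For small $\varepsilon>0$ set
\[
t_0=\inf\{t\in\mathbb R\colon P(t)\le-(t/2)\log(4-\varepsilon)\},
\]
and write $\delta_Q$ for the Dirac measure at $Q$.

\begin{theorem}
For all sufficiently small $b>0$, the potential $\varphi_t$ has an equilibrium measure whenever
\begin{equation}\label{range}
t\le0\qquad\text{or}\qquad P(t)>-\frac t2\lambda^u(\delta_Q).
\end{equation}
In particular, for any small $\varepsilon>0$ there is $b_0>0$ such that $\varphi_t$ has an equilibrium measure for all $0<b<b_0$ and all $t<t_0$.
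\end{theorem}

The second assertion is the main theorem of Senti and Takahasi \cite{ST1}. Their proof adapts the method of Benedicks and Carleson \cite{BC}: it builds critical points and a stable foliation, and controls each close return to the tangency through bound periods, fold periods and distortion estimates. They later proved uniqueness for $t$ in a large bounded interval by inducing \cite{ST2}. Takahasi \cite[Sect.~2.4]{T} sharpened the binding argument and obtained the constant $\frac12\lambda^u(\delta_Q)$ that appears in \eqref{range}. With a further construction, which we do not revisit, he proved existence for all $t$ when $f$ preserves orientation. Thus what is new here is the proof, and not the range of $t$. Related results for a model horseshoe with a tangency are due to Leplaideur \cite{L}.

The obstacle is that $\lambda^u$ need not be lower semi-continuous. Our way around it comes from the Chebyshev map $x\mapsto1-2x^2$, which multiplies the metric $dx/\sqrt{1-x^2}$ by exactly $2$. We choose coordinates in which the segments $x=\pm1$ lie in $W^s(Q)$. Along a suitably flat curve, $f$ then acts on the $x$-coordinate as a unimodal map. If the critical value of this map is at least $1$, it expands the same metric, and this one inequality also shows that the image curves are flat. The logarithm of the expansion factor is a lower semi-continuous substitute for $\log J^u$.

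Several ingredients have antecedents. The metric is classical in dimension one. Bedford and Smillie \cite{BS02,BS04} used the complex Green function to construct a metric on unstable directions that is expanded at every step by real H\'enon maps of maximal entropy. Their work suggested looking for the explicit real substitute used here. Graph transforms of flat curves are standard for H\'enon-like maps; see for instance \cite{Be}. The continuation in $a$ in Sect.~\ref{s:full} is modeled on an argument in \cite[Sect.~3.3]{ST1}, and the coding and the final comparison of free energies have counterparts in that paper. None of these results is used in our proofs. Beyond the facts recalled in the first paragraph, we rely only on the local invariant manifold theorem and textbook ergodic theory.

The paper is organized as follows. In Sect.~2 we construct an invariant family of curves along which the metric is expanded. In Sect.~3 we use it to code $\Omega$ and to identify $E^u$. In Sect.~4 we deduce the semi-continuity properties of $\lambda^u$ and prove the theorem.

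\section{The dynamics}

Three small constants are chosen in the following order:
\begin{itemize}
\item $\delta$ is an absolute constant, small enough for the estimates in Sect.~\ref{s:curves} and Sect.~\ref{s:contr};
\item $\eta$ is given by Lemma \ref{normal}, and we work with $|a-2|\le\eta$;
\item $b\le\eta$ is chosen in Sect.~\ref{s:full}.
\end{itemize}
All constants implicit in $O(\cdot)$ are absolute.

\subsection{Straightening the stable manifold}
Let $D=[-2,2]\times[-1,1]$. The $C^2$ norm of a function is the largest supremum of its partial derivatives of order at most two.

\begin{lemma}\label{normal}
Given $\delta>0$ there is $\eta>0$ with the following property. For $|a-2|\le\eta$ and $0\le b\le\eta$ there are smooth coordinates on $\mathbb R\times[-1,1]$, depending continuously on $(a,b)$, in which:
\begin{itemize}
\item[(a)] on $D$ we have
\[
f_a(x,y)=\big((1-x^2)A(x,y)-1,\ G(x,y)\big),\qquad \|A-2\|_{C^2},\ \|G\|_{C^2}\le\delta;
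\]
\item[(b)] the segments $\{\pm1\}\times[-1,1]$ lie in $W^s(Q)$, and the left one contains $Q$;
\item[(c)] there is a function $\gamma_*$ on $[-1,1]$, continuous in $a$, with $\|\gamma_*\|_{C^2}\le1$, whose graph over $[-1,1/4]$ lies in $W^u(Q)$;
\item[(d)] for $b>0$, every bounded orbit of $f_a$ lies in $[-1,1]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The local stable and unstable manifolds of a hyperbolic fixed point of a smooth map, invertible or not, are graphs of locally uniform size which vary continuously with parameters in every $C^r$ topology (see \cite{R}). We apply this at $(a,b)=(2,0)$, where $Q=(-1,0)$, the local stable manifold is vertical and the local unstable manifold is horizontal.

Write the local stable manifold as $x=w(y)$. A point of $D$ is mapped into it exactly when
\[
1-ax^2+\sqrt b\,y=w(\pm\sqrt b\,x).
\]
At $(a,b)=(2,0)$ this equation has the simple roots $x=\pm1$. For nearby parameters it therefore defines two curves $x=w_\pm(y)$, $|y|\le1$, which are $C^3$-close to $x=\pm1$. By invariance, $w_-$ extends $w$. Define the new coordinates through the chart
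\[
(x,y)\mapsto\Big(\frac{1-x}2w_-(y)+\frac{1+x}2w_+(y),\ y\Big).
\]
Then (b) holds. As $(a,b)\to(2,0)$, the chart tends to the identity and the new expression of $f_a$ tends to $(1-2x^2,0)$ in $C^3(D)$. Its first component equals $-1$ on $x=\pm1$. Adding $1$ and dividing by $1-x^2$ gives (a).

At $(a,b)=(2,0)$, some iterate maps a piece of the local unstable manifold diffeomorphically onto $[-1,3/4]\times\{0\}$. So for nearby parameters $W^u(Q)$ contains the graph of a $C^2$-small function on $[-1,1/2]$, continuous in the parameters. Multiplying it by a fixed cutoff function gives (c).

In the original coordinates an orbit satisfies $x_{n+1}=1-ax_n^2\pm bx_{n-1}$. If $M=\sup|x_n|$ is finite, then $aM^2\le1+(1+b)M$, so $M\le3/2$. Hence a bounded orbit lies in $D$ in the new coordinates. There (a) shows that $|x_n|>1$ implies $|x_{n+1}|-1\ge3(|x_n|-1)$, which would force the orbit out of $D$. This proves (d).
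\end{proof}

From now on we use these coordinates. Norms of tangent vectors are still those of the original plane, which are uniformly comparable on $D$ to the new ones.

\subsection{Admissible curves}\label{s:curves}
For $x,x'\in[-1,1]$ put
\[
\rho(x)=\sqrt{1-x^2},\qquad \ell(x,x')=|\arcsin x-\arcsin x'|,
\]
so that $\ell$ is the distance of the metric $dx/\rho(x)$. The cosine is concave and non-negative on $[-\pi/2,\pi/2]$. Bounding its integral from below by a trapezoid gives
\begin{equation}\label{trap}
\rho(x)\,\ell(x,x')\le2|x-x'|.
\end{equation}

A continuous function $\gamma\colon[-1,1]\to[-1,1]$ is \emph{admissible} if it has a locally Lipschitz derivative on $(-1,1)$ and
\[
|\gamma'|\le\rho^{-1},\qquad|\gamma''|\le\rho^{-3}.
\]
Statements about second derivatives are understood almost everywhere, and we identify $\gamma$ with its graph. By the Arzel\`a--Ascoli theorem, the set $\mathcal A$ of admissible curves is compact in the uniform topology, and convergence in $\mathcal A$ implies locally uniform convergence of derivatives on $(-1,1)$.

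For $\gamma\in\mathcal A$ write
\[
f_a(x,\gamma(x))=(g(x),k(x)),\qquad g=\rho^2\alpha-1,\qquad\alpha(x)=A(x,\gamma(x)).
\]
Lemma \ref{normal}(a) and the chain rule give
\begin{equation}\label{ak}
\alpha-2,\ k=O(\delta),\qquad\alpha',\ k'=O(\delta/\rho),\qquad\alpha'',\ k''=O(\delta/\rho^3).
\end{equation}
Consequently
\begin{equation}\label{g}
g'=-2x\alpha+O(\delta\rho),\qquad g''=-2\alpha-4x\alpha'+\rho^2\alpha''=-4+O(\delta/\rho).
\end{equation}
The first formula shows that $g'$ extends continuously to $x=\pm1$, that $g'(x)$ is jointly continuous in $(\gamma,x)\in\mathcal A\times[-1,1]$, and that $g'$ has a zero $c=O(\delta)$. Integrating the second formula from $c$ and using \eqref{trap}, we get $g'(x)=-(4+O(\delta))(x-c)$. Thus $g$ is unimodal, $g(\pm1)=-1$, and
\begin{equation}\label{quad}
3|x-c|\le|g'(x)|\le5|x-c|.
\end{equation}

We call $\gamma$ \emph{full} if $g(c)\ge1$. In that case $g$ has two inverse branches
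\[
\xi_{\gamma,s}\colon[-1,1]\to I_s(\gamma)\quad(s=\pm),\qquad I_-(\gamma)=[-1,c],\quad I_+(\gamma)=[c,1].
\]
The part of $f_a\gamma$ over $[-1,1]$ is then the union of the graphs of the two functions
\[
T_s\gamma=k\circ\xi_{\gamma,s}.
\]
Fullness is a closed condition on $(a,\gamma)$. The objects $c$, $\xi_{\gamma,s}$ and $T_s\gamma$ depend continuously on $(a,\gamma)$ where they are defined, by compactness and the uniqueness of the points $c$ and $\xi_{\gamma,s}(x)$.

The next lemma is the main estimate of the paper.

\begin{lemma}\label{expand}
Let $\gamma$ be full. Then:
\begin{itemize}
\item[(a)] if $g(x)\le1$, then $\alpha(x)(1-g(x))\le\frac{25}{36}\,g'(x)^2$ and
\[
\rho(g(x))\le\tfrac56\,\rho(x)|g'(x)|.
\]
In particular, $\xi_{\gamma,\pm}$ contract $\ell$ by the factor $5/6$;
\item[(b)] $T_+\gamma$ and $T_-\gamma$ are admissible.
\end{itemize}
\end{lemma}

\begin{proof}
By fullness and \eqref{quad},
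\begin{equation}\label{top}
1-g(x)\le g(c)-g(x)\le\tfrac52(x-c)^2\le\tfrac5{18}\,g'(x)^2.
\end{equation}
Since $\alpha\le5/2$, the first inequality in (a) follows. The second follows from it, because
\begin{equation}\label{factor}
\rho(g(x))^2=(1+g(x))(1-g(x))=\rho(x)^2\alpha(x)(1-g(x)).
\end{equation}

For (b), let $|x_1|<1$ and $x=\xi_{\gamma,s}(x_1)$, so that $x\notin\{-1,c,1\}$. By \eqref{ak} and \eqref{g},
\begin{align*}
|(T_s\gamma)'(x_1)|&=\Big|\frac{k'}{g'}(x)\Big|=\frac{O(\delta)}{\rho(x)|g'(x)|},\\
|(T_s\gamma)''(x_1)|&=\Big|\frac{k''g'-k'g''}{(g')^3}(x)\Big|=\frac{O(\delta)}{(\rho(x)|g'(x)|)^3}.
\end{align*}
By (a) these are at most $\rho(x_1)^{-1}$ and $\rho(x_1)^{-3}$. Finally $|T_s\gamma|\le\delta$.
\end{proof}

\subsection{Contraction toward curves}\label{s:contr}
For $z=(x,y)\in[-1,1]^2$ and $\gamma,\hat\gamma\in\mathcal A$ put
\[
e(z,\gamma)=\rho(x)|y-\gamma(x)|,\qquad d(\gamma,\hat\gamma)=\max\rho\,|\gamma-\hat\gamma|.
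\]
Both are at most $2$. Since $d$ is a continuous metric on the compact space $\mathcal A$, it induces the topology of $\mathcal A$.

\begin{lemma}\label{contract}
Let $\gamma$ and $\hat\gamma$ be full, and let $s=\pm$.
\begin{itemize}
\item[(a)] If $z=(x,y)$ and $f_az$ lie in $[-1,1]^2$ and $x\in I_s(\gamma)$, then $e(f_az,T_s\gamma)\le\frac12e(z,\gamma)$.
\item[(b)] $d(T_s\gamma,T_s\hat\gamma)\le\frac12d(\gamma,\hat\gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $f_az=(x_1,y_1)$, $\xi=\xi_{\gamma,s}(x_1)$ and $\Delta=|y-\gamma(x)|$. Lemma \ref{normal}(a) gives
\[
\rho(x_1)^2\le2(1+x_1)\le5\rho(x)^2,\qquad
|g(\xi)-g(x)|=|x_1-g(x)|\le\delta\rho(x)^2\Delta.
\]
If $\rho(x)=0$, then $\rho(x_1)=0$ and there is nothing to prove. Assume $\rho(x)>0$. Since $x$ and $\xi$ lie on the same side of $c$, \eqref{quad} yields
\[
|g(\xi)-g(x)|\ge\tfrac32\big|(\xi-c)^2-(x-c)^2\big|\ge\tfrac32|\xi-c|\,|x-\xi|.
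\]
Also $\rho(x_1)\le\frac52|\xi-c|$, by \eqref{top} and \eqref{factor} at the point $\xi$. Hence $\rho(x_1)|x-\xi|\le2\delta\rho(x)^2\Delta$, and \eqref{trap} gives $\rho(x_1)\ell(x,\xi)\le4\delta\rho(x)\Delta$. Using \eqref{ak} we conclude that
\begin{align*}
e(f_az,T_s\gamma)&\le\rho(x_1)\big(|y_1-k(x)|+|k(x)-k(\xi)|\big)\\
&\le\rho(x_1)\big(\delta\Delta+O(\delta)\ell(x,\xi)\big)=O(\delta)\,e(z,\gamma).
\end{align*}

(b) Fix $x_1\in[-1,1]$ and let $x=\xi_{\hat\gamma,s}(x_1)$. Exchanging $\gamma$ and $\hat\gamma$ if necessary, we may assume $sx\ge s\,\xi_{\gamma,s}(x_1)$. Then $x\in I_s(\gamma)$, and (a) applied to $z=(x,\hat\gamma(x))$ gives $\rho(x_1)|T_s\hat\gamma(x_1)-T_s\gamma(x_1)|\le\frac12d(\gamma,\hat\gamma)$.
\end{proof}

\subsection{Unstable curves are full}\label{s:full}
We now bring in the first bifurcation parameter. At $(a,b)=(2+\eta,0)$ we have $Q=(q,0)$ with $|q|<1$. The chart of Lemma \ref{normal} is then $(x,y)\mapsto(|q|x,y)$, so $A(0,y)-1=1/|q|>1$. By continuity and (H1), for all sufficiently small $b>0$,
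\begin{equation}\label{b}
|a^*-2|<\eta,\qquad\text{and}\qquad A(0,y)-1>1\ \text{ for }a=2+\eta,\ |y|\le1.
\end{equation}
Fix such a $b$.

\begin{prop}\label{family}
For $a=a^*$ there is a nonempty compact set $\mathcal L\subset\mathcal A$ of full curves with $T_\pm\mathcal L\subset\mathcal L$.
\end{prop}

\begin{proof}
Let $(\gamma_a)_{a^*\le a\le2+\eta}$ be a continuous family of admissible curves whose parts over $[-1,1/4]$ lie in $W^u(Q)$. We claim that every $\gamma_a$ is full for $f_a$.

The critical value $g(c)$ is continuous in $a$, and it exceeds $1$ at $a=2+\eta$ by \eqref{b}. Suppose it equals $1$ for some $a>a^*$. Then $f_a\gamma_a$ is tangent to the segment $x=1$ at $f_a(c,\gamma_a(c))$, so this is a point of homoclinic tangency of $Q$. Such a point is non-wandering, and carries a nonzero vector which is contracted under both forward and backward iteration. This contradicts (H2). Hence $g(c)>1$ for $a>a^*$ and $g(c)\ge1$ for $a=a^*$, as claimed.

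The claim applies to $\gamma_*$. Since $c<1/4$, the curves $T_-\gamma_*$ lie entirely in $W^u(Q)$, and they form a continuous admissible family by Lemma \ref{expand}(b). By induction, every $T_{s_n}\cdots T_{s_1}T_-\gamma_*$ is defined, lies in $W^u(Q)$, is continuous in $a$, and is full. Let $\mathcal L$ be the closure of the set of all these curves at $a=a^*$.
\end{proof}

\section{Symbolic coding}

From now on $a=a^*$. In Sect.~\ref{s:entropy} we state the coding result and derive its consequence for entropy. The proof is given in Sect.~\ref{s:construct} and Sect.~\ref{s:eu}.

\subsection{Invariant measures and entropy}\label{s:entropy}
Let $\sigma$ be the left shift on $\Sigma=\{-,+\}^{\mathbb Z}$, and let $\omega^*$ be the sequence all of whose terms are $-$. By Lemma \ref{normal}(d), $\Omega\subset[-1,1]^2$. Let $\Omega'$ be the set of points of $\Omega$ whose orbits never meet the segments $x=\pm1$. Then $\Omega\setminus\Omega'\subset W^s(Q)$.

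\begin{prop}\label{coding}
There is a continuous map $\pi\colon\Sigma\to\Omega$ with $\pi\circ\sigma=f\circ\pi$ such that:
\begin{itemize}
\item[(a)] $\pi(\omega^*)=Q$, and $\sigma^n\omega\to\omega^*$ as $n\to+\infty$ for every $\omega$ outside $\Sigma'=\pi^{-1}\Omega'$;
\item[(b)] $\pi\colon\Sigma'\to\Omega'$ is a bijection.
\end{itemize}
\end{prop}

\begin{cor}\label{entropy}
The map $\pi_*$ is a homeomorphism from the space of $\sigma$-invariant probability measures onto $\mathcal M(f)$, and $h$ is upper semi-continuous on $\mathcal M(f)$.
\end{cor}

\begin{proof}
By Poincar\'e recurrence, the sets $\Sigma'\cup\{\omega^*\}$ and $\Omega'\cup\{Q\}$ have full measure for all invariant probability measures of $\sigma$ and $f$ respectively. The map $\pi$ is a continuous bijection between these Borel sets, and hence a Borel isomorphism. So $\pi_*$ is bijective and preserves entropy. Being continuous on a compact space, it is a homeomorphism. Entropy is upper semi-continuous for the shift \cite[Theorem 8.2]{W}.
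\end{proof}

\subsection{Construction of the coding}\label{s:construct}
Let $\omega\in\Sigma$. By Lemma \ref{contract}(b), the nested compact sets $T_{\omega_{-1}}\cdots T_{\omega_{-n}}\mathcal L$ shrink to a single curve $\gamma_\omega$. It depends continuously on $\omega$, and $\gamma_{\sigma\omega}=T_{\omega_0}\gamma_\omega$. Write
\[
\gamma_n=\gamma_{\sigma^n\omega},\qquad\xi_n=\xi_{\gamma_n,\omega_n},
\]
and let $g_n$ be the unimodal map of $\gamma_n$. By Lemma \ref{expand}(a), the nested intervals $\xi_0\circ\cdots\circ\xi_n([-1,1])$ shrink, uniformly in $\omega$, to a point $x(\omega)$. Hence $x(\omega)$ is continuous in $\omega$, and the points $x_n=x(\sigma^n\omega)$ satisfy $x_n=\xi_n(x_{n+1})$. Set
\[
\pi(\omega)=(x_0,\gamma_0(x_0)).
\]
Then $\pi$ is continuous and $f\circ\pi=\pi\circ\sigma$. Its image lies in $\Omega$, because periodic sequences are dense in $\Sigma$.

Every left branch fixes $-1$. So $\pi(\omega^*)$ is a fixed point on the segment $x=-1$, and it must be $Q$. If $\omega\notin\Sigma'$, then for all large $n$ we have $x_n=-1$, which forces $\omega_n=-$. This proves Proposition \ref{coding}(a).

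Next we show that $\Omega'\subset\pi(\Sigma)$. Let $z\in\Omega'$ and write $f^nz=(x_n,y_n)$. Given $N$, start at time $-N$ with any curve $\gamma_{-N}\in\mathcal L$. For $n\ge-N$ choose signs and curves successively so that
\begin{equation}\label{chain}
x_n\in I_{\omega_n}(\gamma_n),\qquad\gamma_{n+1}=T_{\omega_n}\gamma_n.
\end{equation}
Lemma \ref{contract}(a) gives $e(f^nz,\gamma_n)\le2^{1-n-N}$. Let $N\to\infty$ along a subsequence for which every $\omega_n$ and every $\gamma_n$ converges. In the limit, \eqref{chain} holds and $e(f^nz,\gamma_n)=0$ for all $n\in\mathbb Z$. Since $\rho(x_n)>0$, we get $y_n=\gamma_n(x_n)$. It follows that $\gamma_n=\gamma_{\sigma^n\omega}$ and $x_n=\xi_n(x_{n+1})$ for all $n$, that is, $z=\pi(\omega)$.

\subsection{The unstable direction}\label{s:eu}
For $\omega\in\Sigma'$ consider the following tangent vector at $\pi(\omega)$:
\[
v(\omega)=\rho(x_0)\big(1,\gamma_0'(x_0)\big).
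\]
It is nonzero and continuous in $\omega$, and it is uniformly bounded by admissibility. As $f$ maps $\gamma_0$ near $\pi(\omega)$ into $\gamma_1$,
\begin{equation}\label{cocycle}
Df\,v(\omega)=\frac{\rho(x_0)g_0'(x_0)}{\rho(x_1)}\,v(\sigma\omega).
\end{equation}
By Lemma \ref{expand}(a) the coefficient has modulus at least $6/5$. Therefore $\|Df^{-n}v(\omega)\|=O((5/6)^n)$, so $E^u(\pi(\omega))$ exists and is spanned by $v(\omega)$.

In particular $v(\omega)$ is determined by the point $\pi(\omega)$: it is the vector of $E^u(\pi(\omega))$ with first component $\rho(x_0)$. The coefficient in \eqref{cocycle} has sign $-\omega_0$, so $\omega_0$ is determined by $\pi(\omega)$ too. Applying this along the orbit shows that $\pi$ is injective on $\Sigma'$. This completes the proof of Proposition \ref{coding}. \qed

\medskip

We have also shown that $\log J^u$ is a well-defined bounded Borel function on $\Omega'\cup\{Q\}$, a set of full measure for every $\mu\in\mathcal M(f)$.

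\section{Proof of the theorem}

\subsection{Semi-continuity of unstable Lyapunov exponents}
For $\mu\in\mathcal M(f)$ define
\[
\Lambda(\mu)=\lambda^u(\mu)-\tfrac12\mu\{Q\}\,\lambda^u(\delta_Q).
\]

\begin{prop}\label{lyap}
On $\mathcal M(f)$, the function $\Lambda$ is lower semi-continuous and the function $\lambda^u$ is upper semi-continuous.
\end{prop}

\begin{proof}
In the notation of Sect.~\ref{s:construct}, define $\psi\colon\Sigma\to\mathbb R$ by
\[
\psi(\omega)=\frac12\log\frac{g_0'(x_0)^2}{A(\pi(\omega))(1-x_1)}\quad\text{if }x_1<1,\qquad\psi(\omega)=0\quad\text{if }x_1=1.
\]
On the open set $\{x_1<1\}$ this function is continuous, and it is at least $\log(6/5)$ by Lemma \ref{expand}(a). So $\psi$ is non-negative and lower semi-continuous, and hence $m\mapsto\int\psi\,dm$ is lower semi-continuous. By Corollary \ref{entropy}, the first assertion follows once we prove
\begin{equation}\label{integral}
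\int\psi\,dm=\Lambda(\pi_*m)
\end{equation}
for every $\sigma$-invariant probability measure $m$. Both sides are affine in $m$, so it is enough to treat two cases.

\smallskip
\noindent\emph{Case I: $m$ is the Dirac measure at $\omega^*$.}
By Lemma \ref{normal}(a), $Df(Q)$ is triangular with expanding eigenvalue $2A(Q)$. At $\omega^*$ we have $x_0=x_1=-1$, and $g_0'(-1)=2A(Q)$ by \eqref{g}. Thus
\[
\psi(\omega^*)=\tfrac12\log(2A(Q))=\tfrac12\lambda^u(\delta_Q)=\Lambda(\delta_Q).
\]

\smallskip
\noindent\emph{Case II: $m(\Sigma')=1$.}
By \eqref{factor}, $e^{\psi(\omega)}$ is the modulus of the coefficient in \eqref{cocycle}. Hence
\[
\sum_{i=0}^{n-1}\log J^u(f^i\pi(\omega))-\sum_{i=0}^{n-1}\psi(\sigma^i\omega)=\log\|v(\sigma^n\omega)\|-\log\|v(\omega)\|.
\]
By Poincar\'e recurrence, for $m$-almost every $\omega$ the right-hand side is bounded along a subsequence. The ergodic theorem applies to the bounded function $\log J^u\circ\pi$ and to the non-negative function $\psi$. Their Birkhoff averages therefore have the same limit almost everywhere, and integrating gives \eqref{integral}.

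\smallskip
For the second assertion, let $\mu\in\mathcal M(f)$. We have just seen that the Birkhoff averages of $\log J^u$ have a positive limit $\mu$-almost everywhere. This limit is a Lyapunov exponent, and it is the larger one, since the two exponents add up to $\log b<0$. The subadditive ergodic theorem now gives
\[
\lambda^u(\mu)=\inf_{n\ge1}\frac1n\int\log\|Df^n\|\,d\mu,
\]
which is an infimum of continuous functions of $\mu$.
\end{proof}

\subsection{Existence of equilibrium measures}

\begin{proof}[Proof of the theorem]
If $t\le0$, then $F_{\varphi_t}=h+|t|\lambda^u$ is upper semi-continuous by Corollary \ref{entropy} and Proposition \ref{lyap}. So it attains its supremum on the compact space $\mathcal M(f)$.

Now let $t>0$ and $P(t)>-(t/2)\lambda^u(\delta_Q)$. The function $h-t\Lambda$ is upper semi-continuous, so it attains its maximum at some $\mu$. Since $h-t\Lambda\ge F_{\varphi_t}$, this maximum is at least $P(t)$. Write $\mu=u\delta_Q+(1-u)\nu$ with $0\le u\le1$, $\nu\in\mathcal M(f)$ and $\nu\{Q\}=0$. As $h$ and $\Lambda$ are affine,
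\[
P(t)\le h(\mu)-t\Lambda(\mu)=u\Big(-\frac t2\lambda^u(\delta_Q)\Big)+(1-u)F_{\varphi_t}(\nu).
\]
If $u>0$, the right-hand side is strictly less than $P(t)$, which is absurd. So $u=0$ and $F_{\varphi_t}(\nu)\ge P(t)$. Thus $\nu$ is an equilibrium measure.

Finally, fix $\varepsilon$. By (H1), $\lambda^u(\delta_Q)\to\log4$ as $b\to0$. Choose $b_0$ so that the first assertion holds and $\lambda^u(\delta_Q)\ge\log(4-\varepsilon)$ for all $0<b<b_0$. For $0<t<t_0$ the definition of $t_0$ gives
\[
P(t)>-\frac t2\log(4-\varepsilon)\ge-\frac t2\lambda^u(\delta_Q).
\]
Hence \eqref{range} holds for every $t<t_0$.
\end{proof}

\end{document}
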